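\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\id}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\begin{document}
\begin{center}
\textbf{\Large Robustness exponents of quantum marginals}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}
\noindent
{\small\textbf{\emph{Abstract --}}
If a quantum state is determined by its $k$-body marginals, then an error
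$\epsilon$ in the marginals causes an error of order $\epsilon^\alpha$ in
the state. We prove for every fixed $k\geq2$ that the smallest exponent
$\alpha$ on $n$ qubits is $2^{-\Theta(n^k)}$. This order is attained by
explicit superpositions of $O(n^k)$ basis vectors with phases $1,\pm\ii$.
Their marginals agree, up to a doubly exponentially small error, with those
of a state of fidelity at most $1/2$. For $k\geq3$ we find all exponents
that occur: they are $1$ and the rational numbers in $(0,1/2]$. We apply the
results to non-exposed faces of the set of marginals, to the certification
of states, and to maximum-entropy inference, where a constant accuracy in
relative entropy can require a doubly exponentially low temperature.}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many pure states of a composite quantum system share their few-body
marginals with no other state, see e.g.\ Linden, Popescu and Wootters
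\cite{LPW}. This underlies tomography and certification from local data
\cite{Cramer,YW}. The standard example is the unique ground state of a
local Hamiltonian. Here the spectral gap turns an error $\epsilon$ in the
marginals into a bound of order $\sqrt\epsilon$ for the state.

Not every determined state is of this kind. Answering a question of Chen,
Ji, Zeng and Zhou \cite{CJZZ}, Karuvade, Johnson, Ticozzi and Viola
\cite{KJTV} found a pure state of six qubits which is determined by its
two-body marginals but is not the unique ground state of a two-local
Hamiltonian. Hence the convex set of marginals has non-exposed faces, see
also \cite{CJRZZ,WG}. Recently Yu, Shi, Chiribella and Zhao \cite{YSCZ}
proved that every determined state still obeys a power law
$\epsilon^\alpha$, and they proposed to classify states by the best exponent
$\alpha$. They characterized $\alpha=1$, excluded $1/2<\alpha<1$, computed
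families with $\alpha=1$ and $\alpha=1/2$, and proved a bound with exponent
$1/4$ for the six-qubit state. This leaves two problems open. Which classes
are non-empty? And how small can $\alpha$ be on $n$ qubits? We know of no
earlier state shown to have an exponent below $1/4$.

We solve the second problem, up to the constant in $2^{-\Theta(n^k)}$, for
the $k$-body marginals with any $k\geq2$. We solve the first problem for any
$k\geq3$. The results are stated in \S\ref{sec:results}, together with their
applications. The tools are prepared in \S\ref{sec:tools}, and the two
constructions follow in \S\ref{sec:small} and \S\ref{sec:rational}. Fermions
and the limits of our results are discussed in \S\ref{sec:comments}.

Small exponents are familiar from semidefinite programming. Sturm
\cite{Sturm} proved an error bound with exponent $2^{-d}$, where $d$ is the
number of steps in the facial reduction of Borwein and Wolkowicz \cite{BW},
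and he showed by repeated squaring that it can be attained. Tanigawa
\cite{Tanigawa} found matrix completion problems where $d$ is linear in the
size of the matrix. Pataki and Touzov \cite{PT} derived fractional exponents
from recursions between $2\times2$ minors. Our lower bound on $\alpha$ is
Sturm's argument, and our examples also square small quantities. The
difficulty in the marginal problem is that we cannot choose the constraints:
\emph{all} $k$-local observables are given, and each of them has to miss the
perturbation. To reach the order $n^k$, a positive fraction of their linear
dimension must at the same time be spent on one chain of squarings.

\section{New results about quantum marginals}
\label{sec:results}

We define the exponent in \S\ref{sec:exponent} and state the two theorems in
\S\ref{sec:theorems}. Their corollaries are proved in
\S\ref{sec:applications}, all other proofs are postponed.

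\subsection{The exponent of a determined state}
\label{sec:exponent}

We consider $n\geq k$ qubits. A \emph{state} is a density matrix on
$(\bC^2)^{\otimes n}$, and $\psi$ denotes both a unit vector $\ket\psi$ and
its density matrix. The marginal of $\rho$ on a set $K$ of qubits is
$\rho_K$. An operator is \emph{$k$-local} if it is a sum of operators each
acting on at most $k$ qubits.

\begin{Def}
The \emph{marginal distance} of two states is
\[
\delta(\rho,\sigma):=\max_{|K|=k}\|\rho_K-\sigma_K\|_1 .
\]
A state $\sigma$ is \emph{$k$-determined} if $\delta(\rho,\sigma)=0$ implies
$\rho=\sigma$. Its \emph{modulus} is
\[
\omega(\epsilon):=\max\{\|\rho-\sigma\|_1\mid
\rho\text{ a state with }\delta(\rho,\sigma)\leq\epsilon\}.
\]
\end{Def}

The modulus of a $k$-determined state tends to zero with $\epsilon$, by
compactness. Mixing $\sigma$ with another state shows that it does so at
most linearly. It is semialgebraic by the Tarski--Seidenberg theorem, so it
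has a Puiseux expansion at zero \cite{BCR}. Thus
\begin{equation}
\label{eq:puiseux}
\omega(\epsilon)=c\,\epsilon^{\alpha}(1+o(1))
\qquad\text{with $c>0$ and a rational }\alpha\in(0,1].
\end{equation}
We call $\alpha=\alpha(\sigma)$ the \emph{exponent} of $\sigma$. It is the
best exponent in the power law of \cite{YSCZ}. For probability distributions
on $n$ bits the corresponding number is always $1$, by Hoffman's error bound
for linear inequalities \cite{Hoffman}.

\subsection{The smallest exponent and the set of all exponents}
\label{sec:theorems}

\begin{Thm}[Smallest exponent]
\label{thm:small}
For every $k\geq2$ there are $c,C>0$ such that the following holds for all
large $n$.
\begin{enumerate}[1.]
\item
Every $k$-determined state $\sigma$ of $n$ qubits has
$\alpha(\sigma)\geq2^{-Cn^k}$.
\item
There is an explicit $k$-determined pure state $\psi_n$ of $n$ qubits with
$\alpha(\psi_n)\leq2^{-cn^k}$. Before normalization, its amplitudes in the
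computational basis lie in $\{0,1,\ii,-\ii\}$, and at most $Cn^k$ of them
are non-zero.
\item
There is a state $\rho_n$ with
\[
\bra{\psi_n}\rho_n\ket{\psi_n}\leq\tfrac12
\qquad\text{and}\qquad
\delta(\rho_n,\psi_n)\leq2^{-2^{cn^k}} .
\]
\end{enumerate}
\end{Thm}

Part 3 does not follow from part 2, which says nothing about the constant in
(\ref{eq:puiseux}). It is significant because of the simple form of
$\psi_n$: the entries of its marginals are fractions with $O(\log n)$
digits, so no small parameter has been put into the state.

\begin{Thm}[All exponents]
\label{thm:all}
Let $k\geq3$. A number is the exponent of a $k$-determined state of some
number of qubits if and only if it is $1$ or a rational number in
$(0,\frac12]$. Each of these numbers is the exponent of a pure state.
\end{Thm}

That no other numbers occur follows from (\ref{eq:puiseux}) and the gap
found in \cite{YSCZ}. Our contribution is that all of them do occur.

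\subsection{Faces, certification and Gibbs states}
\label{sec:applications}

The marginals of a $k$-determined pure state form an extreme point of the
convex set of all marginals. One reaches this point by passing to an exposed
face, then to an exposed face of that face, and so on. We use the algebraic
form of such chains, called access sequences in \cite{Weis}. Let $s(\sigma)$
be the support projection of $\sigma$.

\begin{Def}
An \emph{access sequence} for $\sigma$ is a chain of projections
$\id=p_0\succ p_1\succ\dots\succ p_d=s(\sigma)$, where each $p_j$ projects
onto the ground space of the compression of a $k$-local Hamiltonian to the
range of $p_{j-1}$. The least possible $d$ is the \emph{depth} of $\sigma$.
\end{Def}

A pure state has depth one if and only if it is the unique ground state of a
$k$-local Hamiltonian. So the example in \cite{KJTV} has depth at least two.

\begin{Cor}
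For fixed $k\geq2$ the largest depth of a $k$-determined state of $n$ qubits
is $\Theta(n^k)$.
\end{Cor}
\begin{proof}
By Proposition~\ref{pro:access} the depth $d$ is $O(n^k)$ and satisfies
$\alpha\geq2^{-d}$. Hence $\psi_n$ has depth at least $cn^k$.
\end{proof}

Let a \emph{$k$-local test} be a procedure which keeps $k$ qubits of each
copy of an unknown state and discards the others. It may choose these qubits
depending on earlier outcomes, and it may measure jointly all it has kept.

\begin{Cor}
A $k$-local test which distinguishes $\psi_n$ from $\rho_n$, with both error
probabilities at most $\frac13$, needs at least $\frac23\,2^{2^{cn^k}}$
copies.
\end{Cor}
\begin{proof}
Replace the copies of $\psi_n$ by copies of $\rho_n$ one at a time. Each
replacement changes the acceptance probability by at most
$\delta(\rho_n,\psi_n)/2$, and the total change is at least $\frac13$.
\end{proof}

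We turn to Gibbs states $\gamma=e^{-H}/\tr e^{-H}$, where
$H=\sum_{|K|=k}H_K$ and $H_K$ is self-adjoint and acts on $K$. The inverse
temperature is absorbed in $H$. Let
$S(\sigma,\gamma)=\tr\sigma(\log\sigma-\log\gamma)$ be the relative entropy.
The complete projection theorem in \cite{Weis} states that
$\inf_\gamma S(\sigma,\gamma)=S(\sigma,\pi)$ for a certain state $\pi$ with
the same $k$-body marginals as $\sigma$. So the infimum is zero for
$\sigma=\psi_n$. Straszak and Vishnoi \cite{SV} proved for classical
maximum-entropy distributions that nearly optimal parameters have polynomial
bit length. In the quantum case exponentially many bits can be necessary.

\begin{Cor}
\label{cor:gibbs}
If $S(\psi_n,\gamma)\leq\frac1{18}$, then
$\sum_K\|H_K\|\geq\frac16\,2^{2^{cn^k}}$.
\end{Cor}
\begin{proof}
We have $\|\rho_n-\psi_n\|_1\geq1$. Pinsker's inequality
$\|\sigma-\gamma\|_1^2\leq2S(\sigma,\gamma)$ gives
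$\|\psi_n-\gamma\|_1\leq\frac13$, hence $\|\rho_n-\gamma\|_1\geq\frac23$.
Using it once more,
\[
\tfrac29\leq S(\rho_n,\gamma)\leq-\tr\rho_n\log\gamma
=S(\psi_n,\gamma)+\tr H(\rho_n-\psi_n)
\leq\tfrac1{18}+\delta(\rho_n,\psi_n)\sum_K\|H_K\| .\qedhere
\]
\end{proof}

\section{Analysis on the set of marginals}
\label{sec:tools}

The restrictions which every exponent obeys are collected in
\S\ref{sec:access}. In \S\ref{sec:clusters} we describe a class of
perturbations whose marginals can be computed exactly. We write $X\lesssim Y$
or $X=O(Y)$ if $|X|\leq CY$. In \S\ref{sec:access} and \S\ref{sec:rational}
the constant may depend on the fixed state and on $n$, but not on the
perturbation.

\subsection{Access sequences and the gap}
\label{sec:access}

The next statement is facial reduction \cite{BW,Weis} together with Sturm's
estimate \cite{Sturm}. We include the proof. We use the standard inequality
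\begin{equation}
\label{eq:gentle}
\|\rho-p\rho p\|_1\leq2\sqrt{\tr\rho(\id-p)}
\end{equation}
for a state $\rho$ and a projection $p$.

\begin{Pro}
\label{pro:access}
Every $k$-determined state $\sigma$ has an access sequence. The length $d$
of any access sequence for $\sigma$ satisfies
$d\leq\sum_{j\leq k}3^j\binom nj$ and $\alpha(\sigma)\geq2^{-d}$.
\end{Pro}
\begin{proof}
Let $p\succ s(\sigma)$ and let $F$ be the set of states supported in $p$.
The relative interior of $F$ consists of the states with support $p$, and
none of them has the marginals of $\sigma$. A linear map sends the relative
interior of a convex set onto the relative interior of the image
\cite[Theorem~6.6]{Rockafellar}. So the marginals of $\sigma$ lie on the
relative boundary of the image of $F$. A supporting hyperplane gives a
$k$-local Hamiltonian $H$ with $pHp\succeq0$, $pHp\neq0$ and
$\tr\sigma H=0$. The kernel of $pHp$ in the range of $p$ is a smaller
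subspace containing the support of $\sigma$. Iteration gives an access
sequence.

Given an access sequence, shift its Hamiltonians $H_j$ so that the ground
energies are zero. Then $p_{j-1}H_jp_{j-1}\neq0$, while
$p_{j-1}H_ip_{j-1}=0$ for $i<j$. So the $H_j$ are linearly independent, and
$d$ is at most the dimension of the space of $k$-local Hamiltonians.

Let $\delta(\rho,\sigma)\leq\epsilon\leq1$ and put $t_j:=\tr\rho(\id-p_j)$.
We have $p_{j-1}-p_j\preceq Cp_{j-1}H_jp_{j-1}$ for some $C$, and
$\tr\rho H_j=O(\epsilon)$. With (\ref{eq:gentle}) this gives
$t_j\lesssim\epsilon+\sqrt{t_{j-1}}$. Since $t_0=0$ we get
$\|\rho-p_d\rho p_d\|_1\lesssim\epsilon^{2^{-d}}$. Finally, a non-zero
self-adjoint $X=p_dXp_d$ has a non-zero marginal, for otherwise $\sigma+tX$
would be a state with the marginals of $\sigma$ for small $t$. So the
marginals of $p_d\rho p_d-\sigma$ bound its norm linearly, and
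$\|\rho-\sigma\|_1\lesssim\epsilon^{2^{-d}}$ follows.
\end{proof}

This proves Theorem~\ref{thm:small}.1. The following lemma and its proof are
from \cite{YSCZ}.

\begin{Lem}
\label{lem:gap}
If $\alpha(\sigma)<1$, then $\alpha(\sigma)\leq\frac12$.
\end{Lem}
\begin{proof}
There are states $\rho_i\to\sigma$ with
$\delta(\rho_i,\sigma)/\|\rho_i-\sigma\|_1\to0$. An accumulation point $X$
of $(\rho_i-\sigma)/\|\rho_i-\sigma\|_1$ has vanishing marginals, and its
compression to the kernel of $\sigma$ is positive semi-definite. By the
Schur complement, $\sigma+tX+Ct^2\id\succeq0$ for large $C$ and small $t>0$.
After normalization this state has distance of order $t$ and marginal
distance $O(t^2)$ from $\sigma$.
\end{proof}

\subsection{Clusters and gates}
\label{sec:clusters}

Let $\Omega\subset\{0,1\}^n$, let $P$ be the projection onto the span of the
$\ket x$, $x\in\Omega$, and let $\ket\psi=\sum_{x\in\Omega}\psi_x\ket x$ be a
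unit vector with all $\psi_x\neq0$. Inner products are linear in the second
argument. For every state $\rho$ there are \emph{Gram vectors} $w_x$ in some
Hilbert space such that
\begin{equation}
\label{eq:gram}
\tr\big(\rho\,\ket x\bra y\big)=\overline{\psi_x}\,\psi_y\,\ip{w_x}{w_y}
\qquad(x,y\in\Omega),
\end{equation}
because $P\rho P\succeq0$. For $\rho=\psi$ all $w_x$ are the same unit
vector.

\begin{Def}
Let $\Omega$ be partitioned into \emph{clusters}, and let $j(x)$ be the
cluster of $x$.
\begin{enumerate}[1.]
\item
A \emph{gate} $g$ is a set $K_g$ of exactly $k$ qubits together with a bit
pattern $s_g$ on $K_g$. Its operator is $G_g:=\ket{s_g}\bra{\bar s_g}\otimes\id$,
where $\bar s_g$ is the complementary pattern. A \emph{contact} of $g$ is a
pair $(x,y)\in\Omega^2$ with $G_g\ket y=\ket x$ and $j(x)\neq j(y)$.
\item
A family of gates with distinct sets $K_g$ \emph{separates} the clusters if
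any two strings from different clusters at Hamming distance at most $k$
form, in some order, a contact of one of these gates.
\item
Given a unit vector $u_j$ for each cluster $j$, let $\rho[u]$ be the state
supported in $P$ with Gram vectors $w_x=u_{j(x)}$. The \emph{defect} of a
gate is
\[
\Delta_g(u):=\sum_{(x,y)\text{ contact of }g}
\overline{\psi_x}\,\psi_y\,\big(\ip{u_{j(x)}}{u_{j(y)}}-1\big).
\]
\end{enumerate}
\end{Def}

\begin{Lem}
\label{lem:hide}
If the gates separate the clusters, then
$\delta(\rho[u],\psi)=2\max_g|\Delta_g(u)|$.
\end{Lem}
\begin{proof}
An entry of the marginal on $K$ is a sum of matrix entries at pairs of
strings which agree outside $K$. Within a cluster the entries of $\rho[u]$
and $\psi$ are equal. A pair from different clusters which agrees outside
$K$ is a contact of some gate $g$. It differs on all of $K_g$, so $K=K_g$.
Hence $(\rho[u]-\psi)_K$ vanishes unless $K=K_g$ for some $g$, and then it
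equals $\Delta_g\ket{\bar s_g}\bra{s_g}$ plus its adjoint.
\end{proof}

The point is that a gate acts on $k$ qubits already. No qubit is left to
tell its contacts apart, so the marginals reveal only a sum over the
contacts. Hiding entries by Hamming distance is the principle of
error-detecting codes, which entered the marginal problem in \cite{Ocko}. We
will hold the clusters together by paths of strings, similar to the clock in
a history state \cite{KSV}.

\section{The smallest exponent}
\label{sec:small}

We prove parts 2 and 3 of Theorem~\ref{thm:small} for a fixed $k\geq2$. The
state has $L$ gates, where $L$ is of order $n^k$. For certain phases
$\theta_t$ of the clusters, the $t$-th gate will impose
\[
\sin\theta_{t+1}=1-\cos\theta_t ,
\]
so that each gate roughly squares a small phase. To fit $L$ gates into $n$
qubits, we store $t$ by its residues modulo $k$ coprime numbers. The step
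from $t$ to $t+1$ then acts on each residue separately, and it can be
enforced by conditions on pairs of qubits.

\subsection{The state}
\label{sec:state}

Let $r\geq1$ be an integer and put $N_i:=1+i\,k!\,r$ for $i=1,\dots,k$. A
common prime factor of $N_i$ and $N_{i'}$, $i\neq i'$, would divide
$(i-i')k!\,r$, hence $k!\,r$, which is impossible. So with
$L:=N_1\cdots N_k$, an element $t\in\bZ_L$ is determined by its residues
$t_i\in\bZ_{N_i}$. The number $L$ is odd, and we represent $\bZ_L$ by
$1,\dots,L$. Put $h:=2k$ and $m:=hk$.

The qubits are grouped into \emph{sites}, which form three \emph{rows}
\[
A_1,\dots,A_{m+1},\qquad Q_1,\dots,Q_k,\qquad B_1,\dots,B_m .
\]
The sites $A_j$ and $B_j$ have \emph{direction} $\min\{\lceil j/h\rceil,k\}$,
and $Q_i$ has direction $i$. A site of direction $i$ has one qubit for each
of its \emph{values}. With $\nu,\mu\in\{0,1\}$ and $\xi\in\bZ_{N_i}$, the
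values are $(\nu,\xi)$ in row $A$, $\xi$ in row $Q$, and $(\nu,\mu,\xi)$ in
row $B$. A site \emph{holds} a value if the corresponding bit is $1$ and its
other bits are $0$.

\begin{Def}
For $\nu,\mu\in\{0,1\}$ and $t\in\bZ_L$ let $x(\nu,\mu,t;a,q,b)$ be the
following string, where $i$ denotes the direction of the site in question.
The first $a$ sites of row $A$ hold $(\nu,(t+\mu)_i)$, the first $q$ sites
of row $Q$ hold $t_i$, the first $b$ sites of row $B$ hold $(\nu,\mu,t_i)$,
and all other bits are zero. Its \emph{type} is $(a,q,b)$. Let $\Omega$ be
the set of these strings whose type lies on one of the two paths
\begin{align*}
{\rm I:}\quad&(0,0,0),\ (0,0,1),\ \dots,\ (0,0,m),\\
{\rm II:}\quad&(0,k,m),\ (1,k,m),\ \dots,\ (m,k,m),\ (m,k-1,m),\ \dots,\ (m,0,m),\\
&(m+1,0,m),\ (m+1,0,m-1),\ \dots,\ (m+1,0,0).
\end{align*}
The strings on path I form one cluster $*$. On path II the string
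$x(\nu,\mu,t;a,q,b)$ belongs to the cluster $(\nu,t+\mu)$. We put
\[
\psi_x:=|\Omega|^{-1/2}\cdot
\begin{cases}
-\ii&\text{if }x=x(0,1,t;a,k,m)\text{ with }a\leq1,\ t\neq L,\\
\phantom{-}\ii&\text{if }x=x(1,1,t;a,k,m)\text{ with }a\leq1,\ t\neq L,\\
\phantom{-}1&\text{otherwise.}
\end{cases}
\]
The gate $t\in\bZ_L$ consists of the $k$ qubits for the values
$t_1,\dots,t_k$ in row $Q$, with the pattern $0\dots0$.
\end{Def}

The clusters are well defined, because on path II we have $b=m$ or $a=m+1$.
In the first case row $B$ determines $(\nu,\mu,t)$, and in the second row
$A$ determines $(\nu,t+\mu)$. Each cluster $(\nu,t)$ has two strings of each
of the $2m+k+2$ types on path II, except that it has only one of the last
type. The cluster $*$ has at most $1+4mL$ strings. Therefore $|\Omega|$ is
of order $L$, the $2L$ clusters $(\nu,t)$ have equal size, and $*$ contains
at most one third of $\Omega$.

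\begin{Lem}
\label{lem:separate}
The gates separate the clusters. With $z_{\nu,t}:=\ip{u_*}{u_{(\nu,t)}}$
their defects are given by
\begin{align}
\label{eq:defect}
|\Omega|\,\Delta_t&=z_{0,t}+z_{1,t}-2-\ii\,(z_{0,t+1}-z_{1,t+1})
\qquad(1\leq t<L),\\
\label{eq:last}
|\Omega|\,\Delta_L&=z_{0,L}+z_{1,L}+z_{0,1}+z_{1,1}-4 .
\end{align}
\end{Lem}
\begin{proof}
Let $x$ lie in $*$ and let $y$ lie in another cluster. If $y$ has $a\geq m$,
the distance is at least $m>k$. Otherwise $y$ has $q=k$, so the distance is
at least $k$. Equality holds exactly if
\[
x=x(\nu,\mu,t;0,0,m)\qquad\text{and}\qquad y=x(\nu,\mu,t;0,k,m)
\]
for some $\nu,\mu,t$. These are four contacts for each gate $t$.

Now let $x,y$ lie in different clusters, neither of them $*$. If both have
$b=m$, then their triples $(\nu,\mu,t)$ differ, and row $B$ differs in at
least $h>k$ sites. Otherwise one of them, say $x$, has $a=m+1$. If $y$ has
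$a\leq m-k$, the distance exceeds $k$. If not, then in both strings the
sites $A_1,\dots,A_{m-k+1}$ hold values. Among them are at least $h-k+1=k+1$
sites of each direction. As the clusters differ, at least $k+1$ of these
sites differ. So there are no further pairs at distance at most $k$, and the
formulas follow by summing over the four contacts.
\end{proof}

\subsection{Unique determination}

A polynomial of degree $e$ in the bits is a diagonal $e$-local operator. We
write $[\,\cdot\,]$ for the indicator function of a condition.

\begin{Lem}
\label{lem:support}
If $\delta(\rho,\psi)=0$, then $\rho=P\rho P$.
\end{Lem}
\begin{proof}
The strings in $\Omega$ satisfy the following conditions.
\begin{enumerate}[a)]
\item
Each site has at most one bit equal to $1$.
\item
In each row the sites holding a value form an initial segment. Let $a,q,b$
be the lengths of these segments.
\item
Any two values held in rows $A$ or $B$ have the same $\nu$, and any two in
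row $B$ have the same $\mu$. Two values of the same direction have the same
$\xi$ if both are in row $A$, or if both are in rows $B$ or $Q$. They
satisfy $\xi_A=\xi_B+\mu$ if one is in row $A$ and the other in row $B$.
\item
The pair $(a,q)$ occurs on path I or II. If $q>0$ or $1\leq a\leq m$, then
$b=m$.
\end{enumerate}
Conversely, these conditions imply membership in $\Omega$. Indeed, by d) the
type lies on one of the paths. If $b=m$, then row $B$ determines
$(\nu,\mu,t)$ and c) fixes the other rows. If $b<m$, then $q=0$, and either
$a=0$, or $a=m+1$ and row $A$ determines $(\nu,t+\mu)$. In both cases c)
says that row $B$ has the required form.

Conditions a) and c) forbid certain pairs of bits to be $1$. Under a) the
occupation of a site is the sum of its bits, and b) forbids certain
occupations of two neighbouring sites. Under a) and b) the indicators
$[a=a_0]$, $[q=q_0]$, $[b=b_0]$ are affine functions of the bits, and d)
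forbids certain values of the pairs $(a,q)$, $(q,b)$ and $(a,b)$. So each
condition is the vanishing of a quadratic polynomial which is non-negative
on the strings satisfying the earlier conditions. These polynomials have
mean zero in $\psi$, hence in $\rho$. Taking them in turn, we see that the
diagonal of $\rho$ vanishes outside $\Omega$.
\end{proof}

\begin{Lem}
\label{lem:rigid}
If $\delta(\rho,\psi)=0$, then $\rho=\rho[u]$ for some unit vectors $u_j$.
\end{Lem}
\begin{proof}
Let $w_x$ be Gram vectors of $\rho$. By Lemma~\ref{lem:support}, $PTP$ has
the same mean in $\rho$ and in $\psi$ whenever $T$ is $k$-local. We identify
a type with the set of its strings.

\emph{The weight of a type.} On $\Omega$ the indicator of each type is a
quadratic polynomial. It is $[a=a_0][q=q_0]$ for the types with $q_0>0$ or
$1\leq a_0\leq m$. It is $[a=a_0][b=b_0]$ for the types with $a_0=m+1$ or
$b_0<m$. The only remaining type is $(0,0,m)$, and its indicator is one
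minus the sum of the others. As all $|\psi_x|$ are equal, we obtain
\begin{equation}
\label{eq:weight}
\sum_{x\in\tau}\|w_x\|^2=|\tau|\qquad\text{for every type }\tau .
\end{equation}

\emph{Edges without a phase.} Let $\tau,\tau'$ be neighbours on one of the
paths, where $\tau'$ has one more occupied site than $\tau$, and suppose
$\tau\neq(1,k,m)$. Let $E\subset\tau\times\tau'$ be the set of pairs at
distance one. We have $\psi_x=\psi_y$ for $(x,y)\in E$. Each $y\in\tau'$
lies in exactly one pair. All $x\in\tau$ lie in the same number of pairs.
This number is $4N_1$ for $\tau=(0,0,0)$, it is $N_i$ if on path I the new
site is the first one of a direction $i\geq2$, it is $2$ for
$\tau=(m+1,0,0)$, and it is $1$ otherwise.

Let $T$ be the sum of the operators $\ket0\bra1$ over the qubits of the new
site. If this site is in row $A$ or $Q$, then $\tau,\tau'$ are the only two
types which differ just in this site. (Here we use $k\geq2$.) If it is in
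row $B$, there is one such pair of types on each path, and we select the
right one by multiplying $T$ with $[a=0]$ or $1-[a=0]$. In all cases $T$ is
two-local and $PTP=\sum_{(x,y)\in E}\ket x\bra y$. Hence
$\sum_E\ip{w_x}{w_y}=|E|$. By (\ref{eq:weight}) also
$\sum_E\|w_x\|^2=\sum_E\|w_y\|^2=|E|$. Thus $\sum_E\|w_x-w_y\|^2=0$.

\emph{Edges with a phase.} Let $x=x(\nu,\mu,t;1,k,m)$ and
$y=x(\nu,\mu,t;2,k,m)$. The sites $A_1,A_2,A_3$ have direction one. Let
$\beta_1,\beta_2,\beta_3$ be their bits for the value $(\nu,(t+\mu)_1)$. Let
$\Pi$ be the product of the $k-1$ bits for the values $(\nu,\mu,t_i)$ in the
sites $B_{ih}$, $i=2,\dots,k$. On $\Omega$ the indicator of $x$ is
$(\beta_1-\beta_2)\Pi$ and that of $y$ is $(\beta_2-\beta_3)\Pi$. The
product of $\Pi$ with $\ket0\bra1$ on the qubit $\beta_2$ compresses to
$\ket x\bra y$. These three operators are $k$-local, so
$\|w_x\|=\|w_y\|=\ip{w_x}{w_y}=1$ and $w_x=w_y$.

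These edges connect each string in $*$ to the zero string, and each string
in another cluster to the unique string of type $(m+1,0,0)$ in that cluster.
So $w_x$ is constant on each cluster. It has norm one, by (\ref{eq:weight})
for $*$ and by the last paragraph for the other clusters.
\end{proof}

\begin{Pro}
The state $\psi$ is $k$-determined.
\end{Pro}
\begin{proof}
If $\delta(\rho,\psi)=0$, then $\rho=\rho[u]$ by Lemma~\ref{lem:rigid}, and
all defects vanish by Lemmas~\ref{lem:hide} and~\ref{lem:separate}. Since
$|z_{\nu,t}|\leq1$, equation (\ref{eq:last}) gives $z_{0,L}=z_{1,L}=1$. If
$z_{0,t+1}=z_{1,t+1}=1$, then (\ref{eq:defect}) gives $z_{0,t}+z_{1,t}=2$,
so $z_{0,t}=z_{1,t}=1$. By downward induction all $u_j$ equal $u_*$, which
means $\rho=\psi$.
\end{proof}

\subsection{The perturbation}

Let $\theta_2,\dots,\theta_L\in(0,\frac\pi2)$ satisfy
$\sin\theta_{t+1}=1-\cos\theta_t$. This recursion is a bijection of
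$(0,\frac\pi2)$, so any one of the angles may be prescribed. It implies
\begin{equation}
\label{eq:squares}
\sin\theta_{t+1}\leq\sin^2\theta_t
\qquad\text{and}\qquad
\cos\theta_t\leq\cos^2\theta_{t+1}.
\end{equation}
With an orthonormal basis $e_1,e_2$ of $\bC^2$ we define, for $\nu=0,1$ and
$3\leq t\leq L$,
\[
u_*=u_{(\nu,1)}:=e_1,\qquad
u_{(\nu,2)}:=\cos\theta_2\,e_1+\sin\theta_2\,e_2,\qquad
u_{(\nu,t)}:=e^{(-1)^\nu\ii\theta_t}e_1 .
\]
Then $\Delta_1=0$, because $z_{0,1}=z_{1,1}=1$ and $z_{0,2}=z_{1,2}$. For
$2\leq t<L$ we have
$|\Omega|\Delta_t=2(\cos\theta_t-1+\sin\theta_{t+1})=0$. The only non-zero
defect is $\Delta_L=2(\cos\theta_L-1)/|\Omega|$. By Lemma~\ref{lem:hide},
\begin{equation}
\label{eq:residual}
\delta(\rho[u],\psi)=4(1-\cos\theta_L)/|\Omega|\leq\sin^2\theta_L .
\end{equation}

\begin{Pro}
\label{pro:perturb}
We have $\alpha(\psi)\leq2^{2-L}$. If $L\geq60$, then there is a state
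$\rho$ with $\bra\psi\rho\ket\psi\leq\frac12$ and
$\delta(\rho,\psi)\leq2^{-2^{(L-1)/2}}$.
\end{Pro}
\begin{proof}
First let $\theta_2=\eta$ tend to zero. By (\ref{eq:squares}) and
(\ref{eq:residual}) the marginal distance is at most $\eta^{2^{L-1}}$. A
matrix entry between the clusters $*$ and $(0,2)$ shows
$\|\rho[u]-\psi\|_1\geq(1-\cos\eta)/|\Omega|$, which is of order $\eta^2$.
Hence $\alpha(\psi)\leq2/2^{L-1}$.

Second, let $\theta_M=\frac\pi4$ for $M:=(L+1)/2$ and put $\rho:=\rho[u]$.
Then $\sin^2\theta_L\leq2^{-2^{L-M}}$ by (\ref{eq:squares}), which is the
claimed bound for the marginals. In the other direction
$\cos\theta_{M-j}\leq2^{-2^{j-1}}$ for $j\geq1$, so
\[
\sum_{t=3}^L\cos\theta_t\leq1+(L-M+1)=\frac{L+3}2 .
\]
Let $\lambda\leq\frac13$ be the fraction of $\Omega$ which lies in $*$. By
(\ref{eq:gram}) the number $\bra\psi\rho\ket\psi$ is the squared norm of
\[
\sum_{x\in\Omega}|\psi_x|^2u_{j(x)}
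=\lambda e_1+\frac{1-\lambda}L
\Big(e_1+u_{(0,2)}+\sum_{t=3}^L\cos\theta_t\,e_1\Big).
\]
This norm is at most
$\frac13+\frac23\cdot\frac{L+7}{2L}=\frac23+\frac7{3L}$, which is less than
$1/\sqrt2$ for $L\geq60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}, parts 2 and 3]
The construction uses at most $(6m+2+k)N_k$ qubits, which is at most a
multiple of $r$ depending only on $k$. Given $n$, take the largest $r$ for
which it fits into $n$ qubits. The unused bits are set to zero in all
strings, which adds one linear condition in Lemma~\ref{lem:support} and
changes nothing else. Both $L$ and $|\Omega|$ are then of order $n^k$, and
Proposition~\ref{pro:perturb} completes the proof.
\end{proof}

\section{Rational exponents}
\label{sec:rational}

We prove Theorem~\ref{thm:all}. Fix $k\geq3$ and integers $p,q$ with
$1\leq p\leq q/2$. In \S\ref{sec:vectors} we write down equations for unit
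vectors which have the exponent $p/q$. In \S\ref{sec:realize} we turn them
into the defects of gates. Since the exponent has to be exact, the weight
outside $\Omega$ must now enter the estimates linearly and not through its
square root. We achieve this by using only operators which commute with $P$.

\subsection{Equations for unit vectors}
\label{sec:vectors}

Let $J:=\{0,p,p+1,\dots,q\}$. For unit vectors $(u_j)_{j\in J}$ we put
$d_j:=u_j-u_0$ and $y_j:={\rm Im}\ip{u_0}{u_j}$. Let $\cF$ consist of the
functions $y_j$ for $p\leq j<2p$ and of
\[
f_p:=\|d_p\|^2-4y_{2p},\qquad
f_j:=\|d_j\|^2-4\,{\rm Re}\ip{d_{j-1}}{d_{j+1}}\quad(p<j<q),\qquad
f_q:=\|d_q\|^2 .
\]
Expanding the inner products, we write each $f\in\cF$ in the form
\begin{equation}
\label{eq:form}
f(u)=\sum_{i\neq j}c^f_{ij}\big(\ip{u_i}{u_j}-1\big),\qquad c^f_{ij}\in\bC .
\end{equation}
Here $i$ and $j$ range over the set $J_f$ which consists of $0$ and of the
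indices appearing in the definition of $f$.

\begin{Lem}
\label{lem:vectors}
\begin{enumerate}[1.]
\item
For small $\eta>0$ there are unit vectors with $\|d_p\|=\eta^p$ and
$f_q(u)=\eta^{2q}$, at which all other functions in $\cF$ vanish.
\item
Let $0<\eta\leq1$. If unit vectors satisfy
$|f(u)|\lesssim\eta^{2q}+\eta^q\max_{j\in J_f}\|d_j\|$ for all $f\in\cF$,
then $|\ip{u_i}{u_j}-1|\lesssim\eta^{2p}$ for all $i,j\in J$.
\end{enumerate}
\end{Lem}
\begin{proof}
\emph{Part 1.} We prescribe the Gram matrix of $u_0,d_p,\dots,d_q$ by
$\|u_0\|=1$, $\|d_j\|=\eta^j$,
\[
\ip{u_0}{d_j}=-\tfrac12\eta^{2j}+\tfrac\ii4\eta^{2p}\,[j=2p],
\qquad
\ip{d_{j-1}}{d_{j+1}}=\tfrac14\eta^{2j}\quad(p<j<q).
\]
All entries not fixed by these equations or by symmetry are zero. Rescale
the matrix to have unit diagonal. Then each row has at most three
off-diagonal entries of modulus $\frac14+O(\eta)$, and the others are
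$O(\eta)$. So the matrix is positive definite for small $\eta$, and the
vectors exist. The $u_j=u_0+d_j$ have norm one and give the stated values.

\emph{Part 2.} Put $r_j:=\|d_j\|\leq2$ and $s_j:=1+r_j/\eta^j$. The bound
for $f_q$ reads $r_q^2\lesssim\eta^{2q}+\eta^qr_q$, so $s_q\lesssim1$. The
bound for $f_p$ gives $r_p^2\lesssim r_{2p}+\eta^q$, so $s_p^2\lesssim s_{2p}$
because $q\geq2p$. For $p<j<q$ we have
\[
r_j^2\lesssim r_{j-1}r_{j+1}+\eta^{2q}+\eta^q(r_{j-1}+r_j+r_{j+1}).
\]
Dividing by $\eta^{2j}$ and using $q\geq j+1$, we get
$s_j^2\lesssim s_{j-1}s_{j+1}+s_j$, and hence $s_j^2\lesssim s_{j-1}s_{j+1}$.

Thus the vector $v:=(\log s_j)_{j=p}^q$ satisfies $v\leq Wv+C$ in each entry,
where $C$ is a constant and $W$ is the transition matrix of the following
random walk. From $p<j<q$ it moves to $j\pm1$ with probability $\frac12$
each. From $p$ it moves to $2p$ or stops, with probability $\frac12$ each.
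At $q$ it stops. From every position the walk stops within $q$ steps with
positive probability, so $\sum_iW^i$ converges. Iterating the inequality
shows that $v$ is bounded above, that is, $r_j\lesssim\eta^j$.

For $j\geq2p$ we now have $|y_j|\leq r_j\lesssim\eta^{2p}$. For $p\leq j<2p$
the hypothesis gives $|y_j|\lesssim\eta^q\leq\eta^{2p}$. So
$\ip{u_0}{d_j}=-r_j^2/2+\ii y_j$ and $\ip{d_i}{d_j}$ are $O(\eta^{2p})$, and
the claim follows by expanding $\ip{u_0+d_i}{u_0+d_j}$.
\end{proof}

\subsection{The realization on qubits}
\label{sec:realize}

A \emph{port} is a triple $\pi=(f,i,j)$ with $c^f_{ij}\neq0$ in
(\ref{eq:form}). We use two kinds of qubits, \emph{tokens} and
\emph{payload} qubits. The payload qubits form disjoint blocks:
\begin{itemize}
\item a block $C_j$ of $k+2$ qubits for each $j\in J$,
\item a block $R_\pi$ of $k+2$ qubits for each port, two of which are marked
as $\pi^-$ and $\pi^+$,
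\item a block $D_f$ of $k-2$ qubits for each $f\in\cF$.
\end{itemize}
In each string of $\Omega$ exactly one token is $1$. We write a string as
this token together with the set of payload qubits which are $1$.

\begin{Def}
For $j\in J$ the \emph{centre} $x_j$ has a token of its own and the payload
$C_j$. For each $f\in\cF$ there are two tokens $f^-,f^+$, shared by the
ports of $f$. A port $\pi=(f,i,j)$ has the two strings
\[
x_\pi^-:=(f^-,R_\pi)\qquad\text{and}\qquad x_\pi^+:=(f^+,R_\pi\cup D_f).
\]
A \emph{leg} joins $x_\pi^-$ to $x_i$, and another one joins $x_\pi^+$ to
$x_j$. A leg is a sequence of strings whose payload changes by one qubit at
each step. The leg from $x_\pi^\pm$ first removes $\pi^\pm$, then adds the
qubits of the centre, and then removes what is left of $R_\pi\cup D_f$. Each
inner string of a leg has a token of its own.

Let $\Omega$ consist of all these strings. The cluster $j$ consists of $x_j$
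and the legs ending there. We put $\psi_x:=\sqrt\kappa\,c^f_{ij}$ for
$x=x^+_{(f,i,j)}$ and $\psi_x:=\sqrt\kappa$ otherwise, where $\kappa>0$
normalizes $\psi$. The gate $f$ consists of the $k$ qubits
$\{f^-,f^+\}\cup D_f$, with the pattern in which only $f^-$ is $1$.
\end{Def}

\begin{Lem}
\label{lem:separate2}
The gates separate the clusters, and $\Delta_f(u)=\kappa f(u)$.
\end{Lem}
\begin{proof}
Let $x,y$ lie in different clusters. If one of them contains a whole block
$C_j$, the other contains no qubit of it, and the distance exceeds $k$.
Otherwise each of them lies on a leg of some port $\pi$, and it contains
$R_\pi$ except possibly for the marked qubit removed on that leg. If the two
ports differ, the distance exceeds $k$ again. If they are equal, then $x$
and $y$ lie on the two different legs. They differ in two tokens and in all
of $D_f$. They also differ in a marked qubit unless they are $x_\pi^-$ and
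$x_\pi^+$. So the only pairs at distance at most $k$ are the contacts
$(x_\pi^-,x_\pi^+)$, and (\ref{eq:form}) gives the defects.
\end{proof}

\begin{Lem}
\label{lem:estimates}
If $\delta(\rho,\psi)\leq\epsilon$, then $\tr\rho(\id-P)=O(\epsilon)$, and
the Gram vectors of $\rho$ satisfy
\begin{align}
\label{eq:wire}
\ip{w_x}{w_y}&=1+O(\epsilon)
&&\text{if $x=y$, or if $x,y$ are neighbours on a leg,}\\
\label{eq:gate}
\sum_{\pi=(f,i,j)}c^f_{ij}\big(\ip{w_{x_\pi^-}}{w_{x_\pi^+}}-1\big)&=O(\epsilon)
&&\text{for each }f\in\cF .
\end{align}
\end{Lem}
\begin{proof}
We use the same letter for a qubit and its bit. For each token $\tau$ there
is a polynomial $F_\tau$ of degree at most two in the payload bits, with
non-negative integer values, which vanishes exactly on the payloads that
occur with $\tau$. For a token belonging to a single string, take the
Hamming distance from its payload. For $\tau=f^\pm$ take
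\[
\Big(\sum_\pi\pi^--1\Big)^2+\sum_\pi\sum_{v\in R_\pi}(v-\pi^-)^2 ,
\]
where $\pi$ runs over the ports of $f$, and add the Hamming distance of all
other payload bits from their required values. The polynomial
$(\sum_\tau\tau-1)^2+\sum_\tau\tau F_\tau$ has degree at most three. It is
zero on $\Omega$ and at least one elsewhere. This proves the first claim.

If $T$ is $k$-local and commutes with $P$, it follows that
$\tr T(P\rho P-\psi)=O(\epsilon)$. We apply this to three kinds of
operators. First, the indicator of a string in $\Omega$ is its token bit or,
for $x_\pi^\pm$, the product $f^\pm\pi^\pm$.

Second, two neighbours $x,y$ on a leg differ in a set $K$ of three qubits.
The pattern of $x$ on $K$ occurs in no other string of $\Omega$. Indeed, it
contains the token of $x$, and if $x=x_\pi^\pm$ it also contains $\pi^\pm$.
The same holds for $y$. So the three-local operator which changes the
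pattern of $y$ into that of $x$ acts on the range of $P$ as $\ket x\bra y$,
and its adjoint acts as $\ket y\bra x$. In particular it commutes with $P$.

Third, $G_f$ acts on the range of $P$ as
$\sum_\pi\ket{x_\pi^-}\bra{x_\pi^+}$, and $G_f^*$ acts as the adjoint of
this sum. So $G_f$ commutes with $P$. Now (\ref{eq:gram}) gives
(\ref{eq:wire}) and (\ref{eq:gate}).
\end{proof}

\begin{Pro}
\label{pro:rational}
The state $\psi$ is $k$-determined and $\alpha(\psi)=p/q$.
\end{Pro}
\begin{proof}
Let $\delta(\rho,\psi)\leq\epsilon$ with a small $\epsilon>0$. By
(\ref{eq:wire}), normalizing the Gram vectors changes them by $O(\epsilon)$.
We do so, and (\ref{eq:wire}) and (\ref{eq:gate}) remain true. Put
$u_j:=w_{x_j}$, and $e_x:=w_x-u_j$ for $x$ in the cluster $j$. Neighbours
$x',x''$ on a leg satisfy $\|w_{x'}-w_{x''}\|=O(\sqrt\epsilon)$, so
$\|e_x\|=O(\sqrt\epsilon)$. They also satisfy
\[
\ip{u_j}{w_{x'}-w_{x''}}
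=\ip{w_{x''}}{w_{x'}-w_{x''}}-\ip{e_{x''}}{w_{x'}-w_{x''}}=O(\epsilon).
\]
Summing along the leg gives $\ip{u_j}{e_x}=O(\epsilon)$. For $x$ in the
cluster $i$ and $y$ in the cluster $j$ we conclude
\begin{equation}
\label{eq:transfer}
\ip{w_x}{w_y}=\ip{u_i}{u_j}+O\big(\epsilon+\sqrt\epsilon\,\|u_i-u_j\|\big).
\end{equation}
By (\ref{eq:gate}) and (\ref{eq:transfer}) the hypothesis of
Lemma~\ref{lem:vectors}.2 holds with $\eta:=\epsilon^{1/(2q)}$. Hence
$\ip{u_i}{u_j}=1+O(\epsilon^{p/q})$. Since $p/q\leq\frac12$, equation
(\ref{eq:transfer}) gives $\|P\rho P-\psi\|_1=O(\epsilon^{p/q})$, and
(\ref{eq:gentle}) gives $\|\rho-\psi\|_1=O(\epsilon^{p/q})$. So $\psi$ is
$k$-determined and $\alpha(\psi)\geq p/q$.

Conversely, take the vectors from Lemma~\ref{lem:vectors}.1. By
Lemmas~\ref{lem:hide} and~\ref{lem:separate2} we have
$\delta(\rho[u],\psi)=2\kappa\eta^{2q}$. The matrix entry between the
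centres $x_0$ and $x_p$ shows $\|\rho[u]-\psi\|_1\geq\kappa\eta^{2p}/2$.
Hence $\alpha(\psi)\leq p/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By (\ref{eq:puiseux}) and Lemma~\ref{lem:gap} no other numbers occur.
Proposition~\ref{pro:rational} provides the rational numbers in
$(0,\frac12]$. Every state of $n=k$ qubits has the exponent $1$, and
\cite{YSCZ} contains less trivial examples.
\end{proof}

\section{Comments on the setting}
\label{sec:comments}

Parts 2 and 3 of Theorem~\ref{thm:small} carry over to the $k$-particle
reduced density matrices of $n$ fermions in $2n$ orbitals, and so to the
$N$-representability problem. As in \cite{LCV}, we encode each qubit by one
fermion in a pair of orbitals. The encoded space is the kernel of the
positive two-body operator $\sum_j(\hat n_j-1)^2$, where $\hat n_j$ counts
the fermions in the $j$-th pair. A product of $k$ creation and $k$
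annihilation operators compresses to zero on this space unless it preserves
every $\hat n_j$. In that case it compresses to zero or, up to sign, to a
product of matrix units on at most $k$ qubits. Conversely, every $k$-local
operator is the compression of a $k$-body operator. So the encoded $\psi_n$
is determined by its $k$-particle matrix. For an encoded state $\rho$, the
means of all these products differ from those in $\psi_n$ by at most
$\delta(\rho,\psi_n)$, and the perturbations of \S\ref{sec:small} apply
unchanged.

Three limits of our results should be noted. First, Theorem~\ref{thm:all}
assumes $k\geq3$, because a step along a leg changes three qubits. For $k=2$
the exponents come arbitrarily close to zero by Theorem~\ref{thm:small}, but
we have not determined exactly which of them occur. Second, the state
$\rho_n$ is mixed, of rank two, so we make no claim about robustness among
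pure states only. Third, Corollary~\ref{cor:gibbs} concerns the relative
entropy. Its proof gives no lower bound for approximating $\psi_n$ by Gibbs
states in trace norm, which is a weaker requirement.

\end{document}
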